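\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Ab{\overline{\mathcal{A}}}
\def\rk{\mathrm{rk}\,}

\title[Upper cluster algebras of rank three]{Which upper cluster algebras of rank three are finitely generated?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the finite generation problem for complex upper cluster algebras of geometric type in rank three.
The answer depends on the roots of an explicit cubic polynomial and on the rank of the extended exchange matrix.
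\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

This paper is about \emph{upper cluster algebras}, that is, intersections of the Laurent polynomial rings
attached to all seeds in a mutation class.
They were introduced by Berenstein, Fomin, and Zelevinsky, who asked when such an algebra is finitely generated
(see \cite[Problem~1.27]{BFZ}).
This is so if one of the seeds is acyclic, as shown in \cite[Theorem~1.18]{BFZ} for coprime seeds,
and by Muller in \cite{Muller} for skew-symmetrizable ones.
These results cover ranks one and two.

In rank three, an ordinary skew-symmetrizable cluster algebra without acyclic seeds is never finitely generated
(see \cite[Theorem~1.24]{BFZ}). Upper cluster algebras behave differently. For the exchange matrix
\begin{equation}
\label{eq:Markov}
\begin{pmatrix}0&a&-a\\-a&0&a\\a&-a&0\end{pmatrix}
\end{equation}
with $a\geqslant 2$ and trivial coefficients, Matherne and Muller found a finite set of generators in \cite{MatherneMuller}.
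The same matrix gave the first negative result.

\begin{theorem}[{\cite{Speyer}}]
\label{theorem:Speyer}
For $a\geqslant 3$, the upper cluster algebra with exchange matrix~\eqref{eq:Markov} and generic coefficients is not finitely generated.
\end{theorem}

Gross, Hacking, and Keel explained this theorem in terms of anticanonical rational surfaces
in \cite[\S\S5--6]{GHK}; these surfaces were further studied by Mandel in \cite{Mandel}.
They appear as quotients by a torus action, which is available only for degenerate exchange matrices.
Our aim is to treat all seeds of rank three, with no assumptions on the matrix or on generality of the coefficients.

As in \cite{BFZ}, a seed of geometric type of rank three is given by an integer matrix~$\widetilde{B}$ of size $(3+s)\times 3$.
Its upper square block $B=(b_{ij})$ is required to be sign-skew-symmetric, and to remain so after every sequence of mutations.
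We denote the corresponding upper cluster algebra by $\Ab(\widetilde{B})$; the $s$ frozen variables are invertible in it.
If the seed is not acyclic, then after renumbering we have
\begin{equation}
\label{eq:B}
B=\begin{pmatrix}0&\beta_1&-\alpha_1\\-\alpha_2&0&\beta_2\\\beta_3&-\alpha_3&0\end{pmatrix}
\end{equation}
for some positive integers $\alpha_i$ and $\beta_i$. We call such matrices \emph{cyclic}. Put
$$
\alpha=\alpha_1\alpha_2\alpha_3,\qquad
\beta=\beta_1\beta_2\beta_3,\qquad
\sigma=\beta_1\alpha_2+\beta_2\alpha_3+\beta_3\alpha_1.
$$
We say that $B$ is \emph{concave} if it is cyclic, and all roots of the polynomial
$$
\chi(\lambda)=\lambda^3-(3+\alpha-\sigma)\lambda^2+(3+\beta-\sigma)\lambda-1
$$
are real and positive. Here is our main result.

\begin{theorem}
\label{theorem:main}
If $B$ is concave and $\rk\widetilde{B}=3$, then the rings $\Ab(\widetilde{B})$ and $\Ab(\widetilde{B})\otimes\C$ are not Noetherian.
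In all other cases, the algebra $\Ab(\widetilde{B})\otimes\C$ is finitely generated.
\end{theorem}

One has $\det B=\beta-\alpha$, and the matrix \eqref{eq:B} is skew-symmetrizable exactly when $\alpha=\beta$.
In this case, concavity means that the Markov constant $\sigma-\beta$ (cf.~\cite{BBH}) is non-positive,
see Lemma~\ref{lemma:roots}. This gives the following.

\begin{corollary}
\label{corollary:symmetrizable}
Let $B$ be a skew-symmetrizable $3\times 3$ matrix.
Its complex upper cluster algebra with trivial coefficients is always finitely generated.
The one with principal coefficients is finitely generated unless $B$ is cyclic and $\sigma\leqslant\beta$.
\end{corollary}

For other matrices, finite generation can fail even without frozen variables.

\begin{example}
\label{example:56}
Consider the matrices
$$
B'=\begin{pmatrix}0&5&-4\\-4&0&5\\5&-4&0\end{pmatrix},\qquad
B''=\begin{pmatrix}0&6&-5\\-5&0&6\\6&-5&0\end{pmatrix}.
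$$
All their mutations are cyclic by Lemma~\ref{lemma:mutations}, so that both of them define upper cluster algebras.
For $B'$, the polynomial $\chi=\lambda^3-7\lambda^2+68\lambda-1$ has positive derivative on~$\R$.
Hence $\Ab(B')\otimes\C$ is finitely generated.
For $B''$, the polynomial $\chi=\lambda^3-38\lambda^2+129\lambda-1$ takes the values $-1$, $91$, $-29$ at the points $0$, $1$, $4$.
Hence $\Ab(B'')$ is not Noetherian.
\end{example}

We deduce Theorem~\ref{theorem:main} from a statement that allows arbitrary constant coefficients and any characteristic.
Let $k$ be a perfect field, let $B$ be the matrix \eqref{eq:B}, and let $c=(c_1,c_2,c_3)\in(k^*)^3$.
Reading the indices modulo $3$, put
$$
P_i=x_{i+1}^{\alpha_{i+1}}+c_ix_{i+2}^{\beta_{i+2}},\qquad
x_i'=\frac{P_i}{x_i},\qquad
A_i=k\big[x_i,x_i',x_{i+1}^{\pm1},x_{i+2}^{\pm1}\big].
$$
The ring
$$
U(B,c)=A_1\cap A_2\cap A_3
$$
is known as the \emph{upper bound} (see \cite[Definition~1.1 and Lemma~4.1]{BFZ}).
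If $\det B=0$, then the kernel of $B$ is spanned by a primitive vector $r=(r_1,r_2,r_3)$ with positive integer entries, and we put
$$
\tau=c_1^{r_1}c_2^{r_2}c_3^{r_3}.
$$

\begin{theorem}
\label{theorem:bound}
The following conditions are equivalent.
\begin{itemize}
\item[(i)] The $k$-algebra $U(B,c)$ is finitely generated.
\item[(ii)] The ring $U(B,c)$ is Noetherian.
\item[(iii)] Either $B$ is not concave, or $\det B=0$ and $\tau$ is a root of unity.
\end{itemize}
\end{theorem}

Thus, the phenomenon of Theorem~\ref{theorem:Speyer} disappears when the coefficients lie in a finite field,
whereas the matrix $B''$ gives a non-Noetherian ring over every perfect field and for all coefficients.
Our methods are specific to rank three, and we make no claims about higher ranks, or about finite generation over~$\Z$.

\medskip

The plan of the paper is this.
Section~\ref{section:cyclic} collects elementary properties of cyclic matrices and their upper bounds.
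In Section~\ref{section:non-Noetherian}, we show that (ii) implies (iii) in Theorem~\ref{theorem:bound}.
We prove that (iii) implies (i) in Section~\ref{section:non-degenerate} for non-degenerate matrices,
and in Section~\ref{section:surfaces} for degenerate ones.
Theorem~\ref{theorem:main} is proved in Section~\ref{section:cluster}.

\medskip

{\bf Notation and conventions.}
The indices $i$ and $j$ are taken modulo $3$.
We put $M=\Z^3$, and denote its standard basis by $e_1,e_2,e_3$, and the coordinate functions by $n_1,n_2,n_3$.
The monomial with exponent $m\in M$ is written as $x^m$, and $R=k[M]$ is the Laurent polynomial ring in $x_1,x_2,x_3$.
The \emph{support} of $f\in R$ is the set of exponents that occur in $f$.
We abbreviate $U(B,c)$ to $U$, and write $I$ for the ideal of $U$ generated by $x_1,x_2,x_3$.

\section{Cyclic matrices and their upper bounds}
\label{section:cyclic}

The $i$-th column of the matrix \eqref{eq:B} is
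$$
m_i=\beta_{i+2}e_{i+2}-\alpha_{i+1}e_{i+1},
$$
so that $P_i=x_{i+1}^{\alpha_{i+1}}(1+c_ix^{m_i})$.
By an \emph{$i$-line}, we mean a coset of $\Z m_i$ in $M$.
The function $n_i$ is constant on an $i$-line $\ell$, and we put $d(\ell)=\max(0,-n_i(\ell))$.
For $f\in R$, let $f_\ell$ be the sum of the terms of $f$ whose exponents lie in $\ell$.

\begin{lemma}
\label{lemma:lines}
A Laurent polynomial $f$ belongs to $A_i$ if and only if $f_\ell$ is divisible by $(1+c_ix^{m_i})^{d(\ell)}$ for every $i$-line $\ell$.
\end{lemma}

\begin{proof}
As a module over $k[x_{i+1}^{\pm1},x_{i+2}^{\pm1}]$, the ring $A_i$ is freely generated by the elements $x_i^d$ with $d\geqslant 0$
and $x_i^{-d}(1+c_ix^{m_i})^d$ with $d>0$.
Multiplication by $1+c_ix^{m_i}$ preserves the linear span of the monomials with exponents in a given $i$-line.
\end{proof}

The ring $U$ contains all the elements $x_i$ and $x_i'$, which gives
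\begin{equation}
\label{eq:localization}
U\Big[\frac{1}{x_{i+1}x_{i+2}}\Big]=A_i.
\end{equation}
Note also that the formation of $U$ commutes with extensions of the field $k$.

\begin{remark}
\label{remark:sign}
Replacing $B$ by $-B$ and $c_i$ by $c_i^{-1}$, and renumbering the variables, does not change the ring $U$.
This operation interchanges $\alpha$ and $\beta$, and inverts the roots of $\chi$.
So we may always assume that $\beta\geqslant\alpha$.
\end{remark}

\begin{lemma}
\label{lemma:roots}
If $\beta=\alpha$, then $B$ is concave if and only if $\sigma\leqslant\beta$.
If $\beta>\alpha$, then $B$ is concave if and only if the system
\begin{equation}
\label{eq:system}
t_i(\alpha_i-t_{i+1})=\beta_i-\frac{1}{t_{i+2}},\qquad i=1,2,3,
\end{equation}
has a solution in positive real numbers with $t_1t_2t_3>1$.
\end{lemma}

\begin{proof}
If $\beta=\alpha$, then $\chi=(\lambda-1)(\lambda^2-(2+\beta-\sigma)\lambda+1)$, which gives the first assertion.

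Suppose that $\beta>\alpha$. We have $\chi(0)=-1$ and $\chi(1)=\beta-\alpha>0$.
Thus, $\chi$ has a root in $(0,1)$, and an even number of roots in $(1,\infty)$, counted with multiplicities.
Since the product of the roots is $1$, the matrix $B$ is concave if and only if $\chi$ has a real root $\lambda>1$.

Observe that $\chi(\lambda)$ is the determinant of the matrix
$$
B(\lambda)=\begin{pmatrix}\lambda-1&\beta_1&-\alpha_1\\-\alpha_2\lambda&\lambda-1&\beta_2\\\beta_3\lambda&-\alpha_3\lambda&\lambda-1\end{pmatrix}.
$$
For positive $t_i$, the system \eqref{eq:system} says that the vector $(1,t_3,t_3t_1)$ lies in the kernel of $B(t_1t_2t_3)$.
It remains to show that for a root $\lambda>1$ of $\chi$, the kernel of $B(\lambda)$ contains a positive vector.
The cross product of the first two rows has the first and the third coordinates
$$
\beta_1\beta_2+\alpha_1(\lambda-1)>0,\qquad (\lambda-1)^2+\beta_1\alpha_2\lambda>0,
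$$
and the cross product of the last two rows has the first two coordinates
$$
(\lambda-1)^2+\beta_2\alpha_3\lambda>0,\qquad \beta_2\beta_3\lambda+\alpha_2\lambda(\lambda-1)>0.
$$
Each of these two vectors spans the kernel, and the assertion follows.
\end{proof}

\begin{lemma}
\label{lemma:mutations}
If $\alpha\geqslant\sigma$ and $\beta\geqslant\sigma$, then every matrix obtained from $B$ by mutations is cyclic.
In particular, this holds for concave matrices.
\end{lemma}

\begin{proof}
By symmetry, it is enough to consider the mutation at the second index.
It changes the signs in the second row and column, and replaces $b_{13}$ and $b_{31}$ by
$$
\beta_1\beta_2-\alpha_1\qquad\text{and}\qquad\beta_3-\alpha_2\alpha_3.
$$
The first number is positive and the second one is negative, because both $\beta$ and $\alpha$ exceed $\beta_3\alpha_1$.
So the new matrix is cyclic.
Each of the numbers $\alpha$, $\beta$, and $\sigma$ changes by $\beta_1\beta_2\alpha_2\alpha_3-\alpha-\beta$,
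so that we can proceed by induction.
For a concave matrix, the required inequalities follow from the inequality of arithmetic and geometric means
applied to the roots of $\chi$ and to their inverses.
\end{proof}

We will use different coordinates in the non-degenerate and degenerate cases.
If $\beta>\alpha$, let $u_1,u_2,u_3$ be the coordinates on $M\otimes\R$ in the basis $m_1,m_2,m_3$. Then
\begin{equation}
\label{eq:n-u}
n_i=\beta_iu_{i+1}-\alpha_iu_{i+2}.
\end{equation}
All cofactors of $B$ are positive, so that $u_i(e_j)>0$ for all $i$ and $j$.
On an $i$-line, the coordinates $u_{i+1}$ and $u_{i+2}$ are constant, while $u_i$ runs through a coset of $\Z$.

If $\beta=\alpha$, there is a linear form $w=w_1n_1+w_2n_2+w_3n_3$ with positive integer coefficients that vanishes on $m_1,m_2,m_3$.
It defines a grading $U=\bigoplus_{n\in\Z}U_n$, in which $P_i$ has degree
$$
\deg P_i=\alpha_{i+1}w_{i+1}=\beta_{i+2}w_{i+2}.
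$$
Put $\rho=\sigma/\beta$. We have $w_1/\deg P_1=\alpha_3/(\beta_1\beta_3)=\beta_2\alpha_3/\beta$, and similarly for the other indices. Hence
\begin{equation}
\label{eq:rho}
\sum_{i}\frac{w_i}{\deg P_i}=\rho.
\end{equation}
For $a\in\R^3$ and $n\geqslant -w(a)$, consider the triangle
$$
\Delta(n,a)=\big\{m\in M\otimes\R\ \big|\ w(m)=n,\ n_i(m)\geqslant -a_i\text{ for all }i\big\}.
$$
Its side that lies in the plane $n_i=-a_i$ is a translate of the vector
\begin{equation}
\label{eq:side}
\frac{n+w(a)}{\deg P_i}\,m_i.
\end{equation}
These three vectors sum up to zero, so that $r_i\deg P_i$ does not depend on $i$.
Together with \eqref{eq:rho}, this shows that the sides of $\Delta(0,r)$ are $\rho r_im_i$.

\section{Non-Noetherian upper bounds}
\label{section:non-Noetherian}

In this section, we prove the implication (ii)$\Rightarrow$(iii) of Theorem~\ref{theorem:bound}.
It is an immediate consequence of Propositions~\ref{proposition:Noetherian} and~\ref{proposition:proper} below.
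The first of them is in the spirit of the classical example of Rees~\cite{Rees}:
the Noetherian property forces the existence of a hypersurface with a prescribed intersection with a given divisor.

\begin{proposition}
\label{proposition:Noetherian}
Suppose that $U$ is Noetherian and $I\neq U$. Then $\det B=0$, and $\tau$ is a root of unity.
\end{proposition}

\begin{proof}
Let $\mathfrak{p}\subset U$ be a minimal prime over $I$. We claim that its height is at least~$2$.
Indeed, otherwise $\mathfrak{p}$ is an associated prime of $U/x_1U$, so that there is a rational function $f\notin U$ with $\mathfrak{p}f\subset U$.
Since $x_{i+1}$ lies in $\mathfrak{p}$ and is invertible in $A_i$, we get $f\in A_i$ for every $i$. This is a contradiction.

Let $O$ be the completion of $U_{\mathfrak{p}}$.
Since $k$ is perfect, $O$ has a coefficient field $\kappa$ that contains $k$ (see \cite[Theorem~28.3]{Matsumura}).
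The quotient $O/IO$ has finite length, so that $O$ is a finite module over $\kappa[[x_1,x_2,x_3]]$.
Let $O'$ be a quotient of $O$ that is a domain of dimension at least $2$, and let $\mathfrak{q}$ be the kernel of the map
$$
\kappa[[x_1,x_2,x_3]]\to O'.
$$
Then $\mathfrak{q}$ is a prime of height at most $1$.
Every prime that contains $\mathfrak{q}$ is the preimage of a prime of $O'$.
Since $P_i=x_ix_i'$ in $O'$, we see that
$$
P_i\in\sqrt{\mathfrak{q}+(x_i)}.
$$
In particular, $\mathfrak{q}\neq 0$. Thus, $\mathfrak{q}$ is generated by one power series $g$ without constant term,
and the restriction $g\vert_{x_i=0}$ divides a power of $P_i$.

Put $\varepsilon_i=\gcd(\alpha_{i+1},\beta_{i+2})$.
Over the algebraic closure of $\kappa$, the polynomial $P_i$ is a product of binomials
$$
x_{i+1}^{\alpha_{i+1}/\varepsilon_i}+\xi\,x_{i+2}^{\beta_{i+2}/\varepsilon_i},\qquad \xi^{\varepsilon_i}=\pm c_i,
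$$
which are irreducible as power series.
Therefore, up to a unit, $g\vert_{x_i=0}$ is a product of $k_i\geqslant 1$ such binomials.
In particular, the restriction of $g$ to the $j$-th coordinate axis is non-zero. Let $\gamma_jx_j^{d_j}$ be its lowest term. Then
$$
d_{i+2}e_{i+2}-d_{i+1}e_{i+1}=\frac{k_i}{\varepsilon_i}\,m_i,\qquad
\Big(\frac{\gamma_{i+2}}{\gamma_{i+1}}\Big)^{\varepsilon_i}=\pm c_i^{k_i}.
$$
The sum of the equalities on the left gives $\sum(k_i/\varepsilon_i)m_i=0$.
Hence $\det B=0$, and there is a positive integer $l$ such that $2\varepsilon_1\varepsilon_2\varepsilon_3k_i/\varepsilon_i=lr_i$ for all $i$.
Raising the equalities on the right to the powers $2\varepsilon_1\varepsilon_2\varepsilon_3/\varepsilon_i$ and multiplying them, we get $\tau^l=1$.
\end{proof}

For a non-zero $f\in R$ and a real linear form $F$ on $M$, denote by $\mu_f(F)$ the minimum of $F$ on the support of $f$.
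The next inequality expresses the fact that the Newton polytope of an element of $A_i$ can be mutated (cf.~\cite{ACGK}).

\begin{lemma}
\label{lemma:wall}
Let $f\in A_i$ be non-zero, and let $F^+$ and $F^-$ be linear forms such that $F^{\pm}(m_i)=\pm1$. Then
$$
\mu_f(F^++F^-+n_i)\geqslant\mu_f(F^+)+\mu_f(F^-).
$$
\end{lemma}

\begin{proof}
Take a point $m$ in the support of $f$.
Let $m+am_i$ and $m+bm_i$, where $a\leqslant b$, be the extreme points of the support on the $i$-line through $m$.
Then $b-a\geqslant -n_i(m)$ by Lemma~\ref{lemma:lines}. Therefore,
$$
\mu_f(F^+)+\mu_f(F^-)\leqslant F^+(m)+a+F^-(m)-b\leqslant (F^++F^-+n_i)(m).\qedhere
$$
\end{proof}

\begin{proposition}
\label{proposition:proper}
If $B$ is concave, then $I\neq U$.
\end{proposition}

\begin{proof}
It is enough to find a linear form that is positive on $e_1,e_2,e_3$, and non-negative on the support of every $f\in U$.

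Suppose first that $\beta=\alpha$, so that $\rho\leqslant 1$ by Lemma~\ref{lemma:roots}. We claim that $w$ is such a form.
Take a non-zero $f\in U_n$, and put $a_i=-\mu_f(n_i)$.
The support of $f$ lies in $\Delta(n,a)$ and meets all its sides. In particular, $n+w(a)\geqslant 0$.
By Lemma~\ref{lemma:lines} and~\eqref{eq:side}, we have
$$
\frac{n+w(a)}{\deg P_i}\geqslant a_i.
$$
Summing these inequalities with weights $w_i$ and using \eqref{eq:rho}, we get
$$
n\geqslant(1-\rho)\big(n+w(a)\big)\geqslant 0.
$$

By Remark~\ref{remark:sign}, it remains to consider the case $\beta>\alpha$.
Let $(t_1,t_2,t_3)$ be a solution of \eqref{eq:system} provided by Lemma~\ref{lemma:roots}. Then
$$
\alpha_it_i-\beta_i=\frac{t_1t_2t_3-1}{t_{i+2}}>0.
$$
Hence the linear forms
$$
F_i=t_iu_{i+1}-u_{i+2}=\frac{n_i+(\alpha_it_i-\beta_i)u_{i+1}}{\alpha_i}
$$
are positive on $e_1,e_2,e_3$. It follows from \eqref{eq:system} and \eqref{eq:n-u} that
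\begin{equation}
\label{eq:forms}
(\alpha_i-t_{i+1})F_i=F_{i+1}+\frac{F_{i+2}}{t_{i+2}}+n_i.
\end{equation}
Put $y_i=F_i(e_1+e_2+e_3)>0$ and $Y_i=y_{i+1}+y_{i+2}/t_{i+2}$.
Then \eqref{eq:forms} gives $(\alpha_i-t_{i+1})y_i=Y_i+1$. In particular, $\alpha_i-t_{i+1}>0$.

Take a non-zero $f\in U$, and choose $i$ for which the number $\mu=\mu_f(F_i)/y_i$ is minimal.
Since $F_{i+1}(m_i)=-1$ and $F_{i+2}(m_i)=t_{i+2}$, we can apply Lemma~\ref{lemma:wall} to \eqref{eq:forms}. This gives
$$
\mu(Y_i+1)=(\alpha_i-t_{i+1})\mu_f(F_i)\geqslant\mu_f(F_{i+1})+\frac{\mu_f(F_{i+2})}{t_{i+2}}\geqslant\mu Y_i.
$$
Thus, $\mu\geqslant 0$, so that all three forms $F_1,F_2,F_3$ are non-negative on the support of~$f$.
\end{proof}

\section{Non-degenerate matrices}
\label{section:non-degenerate}

Throughout this section, we assume that $\beta>\alpha$, and $B$ is not concave.
We are going to show that $U$ is finitely generated. The key step is the following interpolation property.

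\begin{proposition}
\label{proposition:surjective}
The natural map $R\to R/A_1\oplus R/A_2\oplus R/A_3$ is surjective.
\end{proposition}

A linear functional on the cokernel of this map is a triple of functionals $\varphi_1,\varphi_2,\varphi_3$ on $R$
such that $\varphi_i$ vanishes on $A_i$, and
\begin{equation}
\label{eq:sum}
\varphi_1+\varphi_2+\varphi_3=0.
\end{equation}
Fix such a triple, and regard $\varphi_i$ as a function on $M$. We must show that all $\varphi_i$ vanish.
By Lemma~\ref{lemma:lines}, the restriction of $\varphi_i$ to an $i$-line $\ell$ satisfies a linear recurrence of order $d(\ell)$
whose extreme coefficients are non-zero. Therefore,
\begin{itemize}
\item[(A)] the function $\varphi_i$ vanishes on the half-space $n_i\geqslant 0$;
\item[(B)] if $\varphi_{i+1}$ and $\varphi_{i+2}$ vanish at $d(\ell)$ consecutive points of an $i$-line $\ell$, then $\varphi_i$ vanishes on $\ell$.
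\end{itemize}

Let us say that a number $\theta>0$ is \emph{$i$-admissible} if there is $K>0$ such that $\varphi_i$ vanishes at all points of $M$ with
$$
u_{i+1}\geqslant K,\qquad u_{i+2}\leqslant\theta u_{i+1}.
$$
Let $\theta_i$ be the supremum of $i$-admissible numbers. By (A) and \eqref{eq:n-u}, we have $\theta_i\geqslant\beta_i/\alpha_i$.

Given a triple $t=(t_1,t_2,t_3)$ of real numbers with $\beta_j/\alpha_j\leqslant t_j\leqslant\theta_j$ for all $j$, define the affine functions
$$
\psi_i^t(s)=\Big(t_{i+1}s-\frac{1}{t_{i+2}}\Big)-(\alpha_is-\beta_i).
$$
Since $\beta>\alpha$, we have
\begin{equation}
\label{eq:start}
\psi_i^t\Big(\frac{\beta_i}{\alpha_i}\Big)\geqslant\frac{\beta_i\beta_{i+1}}{\alpha_i\alpha_{i+1}}-\frac{\alpha_{i+2}}{\beta_{i+2}}>0.
\end{equation}

\begin{lemma}
\label{lemma:propagation}
If $\theta\geqslant\beta_i/\alpha_i$ and $\psi_i^t(\theta)>0$, then $\theta$ is $i$-admissible.
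\end{lemma}

\begin{proof}
By \eqref{eq:start}, the function $\psi_i^t$ is positive on the segment $[\beta_i/\alpha_i,\theta]$.
This remains true if we slightly decrease $t_{i+1}$ and $t_{i+2}$.
So we may assume that these numbers are $(i+1)$-admissible and $(i+2)$-admissible, respectively.

Consider an $i$-line $\ell$ on which $u_{i+1}=a>0$ and $u_{i+2}=sa$, where $s\leqslant\theta$.
If $s\leqslant\beta_i/\alpha_i$, then $\varphi_i$ vanishes on $\ell$ by (A).
Otherwise, $d(\ell)=(\alpha_is-\beta_i)a$.
If $a$ exceeds some constant independent of $s$, then both $\varphi_{i+1}$ and $\varphi_{i+2}$ vanish at the points of $\ell$ with
$$
\frac{a}{t_{i+2}}\leqslant u_i\leqslant t_{i+1}sa.
$$
This segment has length $d(\ell)+a\psi_i^t(s)>d(\ell)$. Hence $\varphi_i$ vanishes on $\ell$ by (B).
\end{proof}

\begin{lemma}
\label{lemma:escape}
At least one of $\theta_1,\theta_2,\theta_3$ is infinite.
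\end{lemma}

\begin{proof}
Suppose that all of them are finite.
Then for every triple $t$ as above, the function $\psi_i^t$ is strictly decreasing by \eqref{eq:start} and Lemma~\ref{lemma:propagation}.
Moreover, its zero $\Phi_i(t)$ satisfies
$$
\frac{\beta_i}{\alpha_i}<\Phi_i(t)\leqslant\theta_i.
$$
Thus, $\Phi=(\Phi_1,\Phi_2,\Phi_3)$ maps the box $\prod_j[\beta_j/\alpha_j,\theta_j]$ to itself.
It preserves the coordinatewise order, because for $s>0$ the value $\psi_i^t(s)$ is non-decreasing in each~$t_j$.
Therefore, the iterates of $\Phi$ applied to the lowest vertex of the box form a non-decreasing sequence.
Its limit $t$ satisfies $\psi_i^t(t_i)=0$ for all $i$, which is the system~\eqref{eq:system}.
Since $t_1t_2t_3\geqslant\beta/\alpha>1$, the matrix $B$ is concave by Lemma~\ref{lemma:roots}. This contradicts our assumption.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:surjective}]
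By Lemma~\ref{lemma:escape}, there is an index $i$ such that $\alpha_i+1$ is $(i+1)$-admissible.
Fix a real number $a$ of any sign, and consider an $i$-line $\ell$ on which $u_{i+1}=a$ and $u_{i+2}=b$, where $b$ is large.
Then $d(\ell)=\alpha_ib-\beta_ia$. At the points of $\ell$ with
$$
\frac{\alpha_{i+2}}{\beta_{i+2}}\,a\leqslant u_i\leqslant(\alpha_i+1)b,
$$
the function $\varphi_{i+2}$ vanishes by (A), and $\varphi_{i+1}$ vanishes by admissibility.
Using (B), we see that $\varphi_i$ vanishes on $\ell$ once $b$ exceeds a constant that depends only on $a$.

Now take any $(i+2)$-line. At its points with large $u_{i+2}$, the function $\varphi_i$ vanishes by the above,
and $\varphi_{i+1}$ vanishes by (A). Hence $\varphi_{i+2}=0$ by (B).
On any $(i+1)$-line, the function $\varphi_i$ vanishes for large $u_{i+1}$ by (A), so that $\varphi_{i+1}=0$ by (B).
Finally, $\varphi_i=0$ by~\eqref{eq:sum}.
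\end{proof}

\begin{corollary}
\label{corollary:non-degenerate}
The algebra $U$ is finitely generated.
\end{corollary}

\begin{proof}
Put $y=x_1x_2x_3$ and $y_i=x_{i+1}x_{i+2}$.
By Proposition~\ref{proposition:surjective}, there are Laurent polynomials $g_i\in A_{i+1}\cap A_{i+2}$ such that
$$
g_i-\frac{1}{yy_i}\in A_i.
$$
Since $y_i$ is invertible in $A_i$, we have $yg_i\in U$. Also, the element $g=y^{-1}-\sum y_ig_i$ lies in every $A_i$. The equality
$$
1=\sum_i y_i\cdot yg_i+y_1\cdot x_1g
$$
shows that $y_1,y_2,y_3$ generate the unit ideal of $U$.
By \eqref{eq:localization}, this means that $\mathrm{Spec}\,U$ is covered by three open subsets of finite type over $k$.
\end{proof}

\section{From upper bounds to rational surfaces}
\label{section:surfaces}

In this section, we assume that $\beta=\alpha$. We complete the proof of Theorem~\ref{theorem:bound} by establishing the following result.

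\begin{proposition}
\label{proposition:degenerate}
If $\rho>1$, or if $\tau$ is a root of unity, then $U$ is finitely generated.
\end{proposition}

We may assume that $k$ is algebraically closed.
It is enough to show that some Veronese subalgebra $\bigoplus_{n\in\Z}U_{ln}$ with $l>0$ is finitely generated,
because $U$ lies in its integral closure in a finite extension of its field of fractions.
We will describe such subalgebras using a rational surface, constructed as in \cite[\S5]{GHK}.

Let $M_0\subset M$ be the kernel of $w$.
Write $n_i\vert_{M_0}=\delta_i\nu_i$, where $\delta_i$ is a positive integer, and $\nu_i$ is primitive.
As before, let $\varepsilon_i$ be the largest integer that divides~$m_i$.
Choose a smooth projective toric surface $S_0$ with character lattice $M_0$ whose fan contains the rays spanned by $\nu_1,\nu_2,\nu_3$.
Denote the corresponding boundary curves by $D_1,D_2,D_3$.

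The triangle $\Delta(0,r)\subset M_0\otimes\R$ defines a semiample toric $\Q$-divisor $G$ on $S_0$.
All its coefficients are positive, since the origin is an interior point of the triangle.
The coefficient at $D_i$ equals $r_i/\delta_i$.
Since the sides of the triangle are $\rho r_im_i$, we have $G\cdot D_i=\rho r_i\varepsilon_i$,
and $G$ has degree zero on the other boundary curves.

The function $1+c_ix^{m_i}$ has $\varepsilon_i/q_i$ zeros on the open orbit of $D_i$, all of the same multiplicity $q_i$
(which is $1$ in characteristic zero).
Over each such zero $p$, perform $\delta_iq_i$ consecutive blow ups at the points of the proper transform of $D_i$.
Let $\pi\colon S\to S_0$ be the resulting morphism.
Its fiber over $p$ is a chain $E_{p,1},\ldots,E_{p,\delta_iq_i}$.
The last curve of the chain is a $(-1)$-curve, which we denote by $E_p$; the others are $(-2)$-curves.
Let $N$ be the union of these $(-2)$-curves for all $p$ and $i$.
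Let $D$ be the proper transform of the toric boundary; we keep the notation $D_i$ for its components.
Then $D$ is isomorphic to the toric boundary, it is disjoint from $N$, and $D\sim-K_S$.

We have $\pi^*G=G'+L$, where $G'$ is an effective $\Q$-divisor whose support is the whole $D$, and
$$
L=\sum_i\frac{r_i}{\delta_i}\sum_{p\in D_i}\ \sum_{a=1}^{\delta_iq_i}aE_{p,a}.
$$
The coefficient of $L$ at $E_p$ is $r_iq_i$. For $p\in D_i$, we compute
\begin{equation}
\label{eq:intersections}
L\cdot D_i=r_i\varepsilon_i,\qquad
G'\cdot D_i=(\rho-1)r_i\varepsilon_i,\qquad
G'\cdot E_p=-L\cdot E_p=\frac{r_i}{\delta_i}.
\end{equation}
Both $G'$ and $L$ have degree zero on all other components of $D\cup N$.

\begin{lemma}
\label{lemma:sections}
For every integer $n$, one has
$$
U_{nw(r)}=x^{nr}H^0\big(S\setminus(D\cup N),\,nL\big).
$$
\end{lemma}

\begin{proof}
The set $S\setminus(D\cup N)$ is the union of the torus and open subsets of the curves~$E_p$.
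Choose a character $z$ of the torus with $\nu_i(z)=1$, and write an element $f\in k[M_0]$ as $\sum f_az^a$,
where $f_a$ are Laurent polynomials in the coordinate $x^{m_i/\varepsilon_i}$ on $D_i$.
By Lemma~\ref{lemma:lines}, we have $x^{nr}f\in A_i$ if and only if
$$
\mathrm{ord}_p(f_a)\geqslant-q_i(nr_i+\delta_ia)
$$
for all $a$ and all blown up points $p\in D_i$.
On the other hand, the order of $f$ along $E_p$ equals $\min_a(\mathrm{ord}_p(f_a)+\delta_iq_ia)$.
So our condition reads $\mathrm{ord}_{E_p}(f)\geqslant-nr_iq_i$.
\end{proof}

\begin{lemma}
\label{lemma:big}
If $\rho>1$, then $G'$ is nef and big, and $U$ is finitely generated.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:intersections}. It implies that $-K_S\sim D$ is big.
A smooth projective rational surface with big anticanonical class has a finitely generated Cox ring (see \cite{TVV}).
Put $L_0=\sum_i\sum_{p\in D_i}r_iq_iE_p$. Then the algebra
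\begin{equation}
\label{eq:multisection}
\bigoplus_{(n,a)\in\Z^2}H^0\big(S,\,nL_0+a(D+N)\big)
\end{equation}
is finitely generated. By Lemma~\ref{lemma:sections}, it maps onto $\bigoplus_nU_{nw(r)}$.
\end{proof}

In the rest of this section, we assume that $\rho\leqslant1$, and $\tau$ is a root of unity.
Recall from the proof of Proposition~\ref{proposition:proper} that $U_n=0$ for $n<0$. Put
$$
H=\pi^*G-\rho L=G'+(1-\rho)L.
$$
This $\Q$-divisor is effective. By \eqref{eq:intersections}, it has degree zero on the components of $D\cup N$,
and positive degree on the curves $E_p$. Hence $H$ is nef. Moreover, $H^2>0$ for $\rho<1$, and $H^2=0$ for $\rho=1$.
Below, $l$ denotes a sufficiently divisible positive integer.

\begin{lemma}
\label{lemma:trivial}
One has $\mathcal{O}_D(lH)\cong\mathcal{O}_D$.
\end{lemma}

\begin{proof}
The lattice triangle $l\Delta(0,r)$ has sides $l\rho r_im_i$.
Since $\prod c_i^{l\rho r_i}=\tau^{l\rho}=1$, there is a Laurent polynomial with this Newton polygon
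whose part on the $i$-th side is a constant times a monomial times $(1+c_ix^{m_i})^{l\rho r_i}$.
It gives a section of $lG$ that does not vanish at the nodes of the toric boundary, and cuts out on the boundary the divisor
$$
l\rho\sum_i\sum_{p\in D_i}r_iq_i\,p=l\rho L\vert_D.\qedhere
$$
\end{proof}

\begin{remark}
\label{remark:negativity}
Let $\Gamma\subset S$ be a curve such that every non-zero effective divisor supported on $\Gamma$ has negative self-intersection.
If a divisor $Z$ has degree zero on all components of $\Gamma$, then every section $f$ of $Z$ over $S\setminus\Gamma$ extends to $S$.
Indeed, write $\mathrm{div}(f)+Z=Z_+-Z_-$, where $Z_+$ and $Z_-$ are effective and have no common components.
Then $Z_-^2=Z_+\cdot Z_-\geqslant0$, so that $Z_-=0$.
\end{remark}

\begin{lemma}
\label{lemma:definite}
If $\rho<1$, then $U$ is finitely generated.
\end{lemma}

\begin{proof}
By the Hodge index theorem, Remark~\ref{remark:negativity} applies to $\Gamma=D\cup N$.
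Together with Lemma~\ref{lemma:sections}, it identifies the section ring of $lH$ with a Veronese subalgebra of~$U$.
So it is enough to check that $|lH|$ is base point free.

An effective nef and big divisor is numerically connected, and has only constant regular functions (see \cite{Ramanujam};
this holds in every characteristic). Since $H^1(\mathcal{O}_S)=0$, we get $H^1(S,-lH)=0$.
By Serre duality, $H^1(S,lH-D)=0$.
Thus, by Lemma~\ref{lemma:trivial}, some section of $lH$ has no zeros on $D$.

A suitable power of $x_i$ also gives a section of $lH$.
It does not vanish on the torus, nor along the curves $E_p$ with $p\notin D_i$.
For such a point $p$, the part of its divisor of zeros that is supported on the $(-2)$-curves over $p$
has degree zero on each of these curves, and hence is trivial.
So the zeros of this section lie in the union of $D$ and the exceptional fibers over $D_i$.
Taking $i=1$ and $i=2$, we see that $|lH|$ has no base points outside $D$ either.
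\end{proof}

\begin{lemma}
\label{lemma:semidefinite}
If $\rho=1$, then $U$ is finitely generated.
\end{lemma}

\begin{proof}
In this case, $H=G'$, and $H^2=H\cdot K_S=0$. Thus, the Euler characteristic of $\mathcal{O}_S(lH)$ equals $1$.
Since $H^2(S,lH-D)$ is dual to $H^0(S,-lH)=0$, Lemma~\ref{lemma:trivial} gives a surjection
$$
H^1(S,lH)\to H^1(\mathcal{O}_D)\cong k,
$$
and shows that $H^2(S,lH)=0$.
Hence $h^0(S,lH)\geqslant 2$, so that there is a non-constant rational function whose divisor of poles $Z$ is supported on $D$.
Let $Z'$ be its divisor of zeros.
By Zariski's lemma, the intersection form on the components of $D$ is negative semidefinite, and its kernel is spanned by $H$.
Since $Z^2=Z\cdot Z'\geqslant0$, the divisor $Z$ is a multiple of $H$, and it is disjoint from $Z'$. Therefore, $H$ is semiample.

Since $\pi^*G$ is semiample as well, the algebra
$$
\bigoplus_{a,b\geqslant0}H^0\big(S,\,al\,\pi^*G+bl\,H\big)
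$$
is finitely generated by a theorem of Zariski (see \cite{Zariski} or \cite[Lemma~2.8]{HuKeel}).
A section of $alL$ over $S\setminus(D\cup N)$ is a section of $al\,\pi^*G+bl\,H$ over $S\setminus N$ for large $b$,
and it extends to $S$ by Remark~\ref{remark:negativity}.
By Lemma~\ref{lemma:sections}, the above algebra maps onto a Veronese subalgebra of $U$.
\end{proof}

Lemmas~\ref{lemma:big}, \ref{lemma:definite}, and~\ref{lemma:semidefinite} prove Proposition~\ref{proposition:degenerate}.
In view of Remark~\ref{remark:sign}, Lemma~\ref{lemma:roots}, and Corollary~\ref{corollary:non-degenerate},
this gives the implication (iii)$\Rightarrow$(i) of Theorem~\ref{theorem:bound}.
Since (i) clearly implies (ii), the theorem is proved.

\section{Upper cluster algebras}
\label{section:cluster}

It remains to prove Theorem~\ref{theorem:main}.
Recall that a seed is \emph{coprime} if its exchange binomials are pairwise coprime. We need the following facts.
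\begin{itemize}
\item If all seeds in a mutation class are coprime, then the upper cluster algebra coincides with the upper bound of any of them
(see \cite[Corollary~1.7]{BFZ}).
\item If $\rk\widetilde{B}=3$, then all seeds in the mutation class are coprime (see \cite[Proposition~1.8]{BFZ}).
\item If an acyclic seed is coprime or skew-symmetrizable, then the upper cluster algebra is finitely generated
(see \cite[Theorems~1.18 and~1.20]{BFZ} and~\cite{Muller}).
\end{itemize}
If all off-diagonal entries of a $3\times3$ exchange matrix are non-zero, then the seed is coprime:
every irreducible factor of the $i$-th binomial involves both $x_{i+1}$ and $x_{i+2}$, and does not involve $x_i$.
If some off-diagonal entry vanishes, then the matrix is skew-symmetrizable.
Thus, the last fact applies to all acyclic seeds of rank three.

Let $z_1,\ldots,z_s$ be the frozen variables, and put $\Lambda=\C[z_1^{\pm1},\ldots,z_s^{\pm1}]$.
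If $B$ is given by \eqref{eq:B}, then up to units the exchange binomials are $P_1,P_2,P_3$ with
$$
c_i=z_1^{b_{4,i}}\cdots z_s^{b_{3+s,i}}.
$$
The complexified upper bound $U_\Lambda$ is defined in the same way as $U(B,c)$, with $\Lambda$ in place of $k$.
If $\det B=0$, then $\tau$ is a Laurent monomial, which is constant exactly when $\rk\widetilde{B}=2$.

Suppose that $B$ is concave and $\rk\widetilde{B}=3$. Then $\Ab(\widetilde{B})$ coincides with the upper bound.
The rings $U(B,c)$ over the fields $\Q(z_1,\ldots,z_s)$ and $\C(z_1,\ldots,z_s)$
are localizations of $\Ab(\widetilde{B})$ and $\Ab(\widetilde{B})\otimes\C$, respectively.
They are not Noetherian by Theorem~\ref{theorem:bound}. This proves the first assertion of Theorem~\ref{theorem:main}.

To prove the second assertion, we may assume that no seed in the mutation class is acyclic.
Then all seeds are coprime, so that $\Ab(\widetilde{B})\otimes\C=U_\Lambda$.
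Let $\Lambda'$ be obtained from $\Lambda$ by adjoining roots of $z_1,\ldots,z_s$ of a sufficiently divisible degree.
Since $U_\Lambda$ is the ring of invariants of a finite group acting on $U_{\Lambda'}=U_\Lambda\otimes_\Lambda\Lambda'$,
it is enough to show that $U_{\Lambda'}$ is finitely generated.

Suppose that $\rk\widetilde{B}=\rk B$.
Then every linear relation among $m_1,m_2,m_3$ is satisfied by the exponents of $c_1,c_2,c_3$.
So there is a homomorphism from $M$ to the group of units of $\Lambda'$ that maps $m_i$ to $c_i$.
Rescaling the variables $x_i$ accordingly, we get
$$
U_{\Lambda'}\cong U\big(B,(1,1,1)\big)\otimes_\C\Lambda'.
$$
By assumption, either $B$ is not concave, or $\det B=0$. Hence this algebra is finitely generated by Theorem~\ref{theorem:bound}.

In the only remaining case, we have $\rk B=2$, $\rk\widetilde{B}=3$, and $\rho>1$.
Put $T=\mathrm{Spec}\,\Lambda'$.
The zeros of $1+c_ix^{m_i}$ on $D_i\times T$ form $\varepsilon_i$ disjoint sections over $T$.
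Therefore, the construction of Section~\ref{section:surfaces} can be carried out over $T$.
It gives a smooth projective family of rational surfaces $\mathcal{S}\to T$, and we use the same letters $D$, $N$, $G'$, $L$, $L_0$ for the divisors on $\mathcal{S}$.
Lemma~\ref{lemma:sections} holds for $U_{\Lambda'}$ and $\mathcal{S}$ with the same proof.

The divisor $D\sim-K_{\mathcal{S}}$ has simple normal crossings, and it is the support of $G'$.
So for a small rational $\epsilon>0$, the pair $(\mathcal{S},D-\epsilon G')$ is Kawamata log terminal, and the divisor
$$
-\big(K_{\mathcal{S}}+D-\epsilon G'\big)\sim_\Q\epsilon G'
$$
is nef and big over $T$ by Lemma~\ref{lemma:big}.
After a small perturbation of the boundary, we obtain a Kawamata log terminal pair whose anticanonical class is ample over the affine variety $T$.
By \cite[Corollary~1.3.2]{BCHM}, this implies that $\mathcal{S}$ is a Mori dream space over $T$.
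In particular, the algebra \eqref{eq:multisection} with $\mathcal{S}$ in place of $S$ is finitely generated.
It maps onto a Veronese subalgebra of $U_{\Lambda'}$.
As in Section~\ref{section:surfaces}, we conclude that $U_{\Lambda'}$ is finitely generated, and Theorem~\ref{theorem:main} follows.

\end{document}
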